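\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ZZ{\mathbb Z}
\def\G{\mathcal G}
\def\C{\mathcal C}
\def\1{\mathbf 1}
\def\ep{\varepsilon}
\def\dd{\,\mathrm d}
\def\M{t_{\mathrm{meet}}}
\def\rel{t_{\mathrm{rel}}}
\def\UGT{\mathbb{UGT}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Mean Field Decay of Coalescing Random Walks\\ under Green Function Conditions}
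\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the density $P_t$ of coalescing random walks with symmetric jump rates. Hermon, Li, Yao and Zhang proved the mean field formula $P_t\sim 1/(t\alpha_t)$, where $\alpha_t$ is an escape rate for two walks, for configuration models with bounded degrees at least $3$ and for several classes of transient transitive chains.

We prove the formula for locally convergent sequences of unimodular networks with an ergodic limit, under integrability conditions on the degree and on the truncated Green function. No spectral gap or degree bound is needed. This covers the giant component of every supercritical configuration model with finite mean degree, and the Erd\H os--R\'enyi giant, at all times $1\ll t\ll n$. For a fixed ergodic unimodular network with finite mean degree, a moment of the Green function of any order greater than one suffices, and a first moment does not. For transitive chains, finite or infinite, we give a necessary and sufficient condition for the formula to hold from all initial densities, with a universal error bound. These results answer four of the five problems posed by Hermon, Li, Yao and Zhang.
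\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a finite or countable set with irreducible symmetric jump rates $r_{x,y}=r_{y,x}$, such that $r_{x,x}=0$ and $r(x):=\sum_y r_{x,y}<\infty$. We call $\G=(V,\mathbf r)$ a \emph{network}, and we assume that its Markov chain does not explode. In \emph{coalescing random walks} (\textbf{CRW}), particles follow this chain independently, and a particle that lands on an occupied site merges with the particle there. Unless stated otherwise, on a graph or multigraph $r_{x,y}$ is the number of edges joining $x\ne y$.

Write $\xi_t$ for the set of occupied sites at time $t$. If the sites are initially occupied independently with probability $\theta\in(0,1]$, we put
\[
P^\theta_t(x):=\P(x\in\xi_t),\qquad P_t(x):=P_t^1(x).
\]
Bramson and Griffeath \cite{BG} found the asymptotics of $P_t$ on $\ZZ^d$, using a moment computation of Sawyer \cite{Saw}. Van den Berg and Kesten \cite{BK1,BK2} gave another approach for $d\ge3$, through an approximate differential equation. Hermon, Li, Yao and Zhang \cite{HLYZ} obtained the first exact asymptotics on other graphs. On finite graphs their results concern the Big Bang regime, in which many particles are still present.

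The theorems of \cite{HLYZ} assume either bounded degrees and a uniform spectral gap, or transitivity and a form of transience. In this paper we replace these assumptions by conditions on the return probabilities of a single walk, and we examine how far those conditions can be relaxed.

\subsection{Statements of the results}

\begin{definition}
Let $p_t(x,y)$ be the transition kernel, and set
\[
q_t(x):=p_t(x,x),\qquad g_t(x):=\int_0^t q_s(x)\dd s .
\]
Under $\P_{x,y}$, let $X,Y$ be independent walks from $x,y$, and let $\tau$ be their meeting time. Define
\[
\alpha_t(x):=\sum_y r_{x,y}\P_{x,y}(\tau>t),\qquad \alpha_\infty(x):=\lim_{t\to\infty}\alpha_t(x).
\]
For finite $V$, $\M$ is the mean of $\tau$ from two independent uniform starting points, and $\rel$ is the inverse spectral gap.
\end{definition}

We write $a_n\ll b_n$ if $a_n/b_n\to0$, and $a_n\lesssim b_n$ if $a_n/b_n$ is bounded.

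\subsubsection{The configuration model}

Let $D$ be a probability measure on $\ZZ_{\ge0}$ with
\begin{equation}\label{e:D}
\sum_k kD(k)<\infty,\qquad \sum_k k(k-2)D(k)\in(0,\infty].
\end{equation}
The second condition is supercriticality. Let $\UGT(D)$ be the law of the Galton--Watson tree whose root $o$ has offspring law $D$, and whose other vertices have $k-1$ children with probability proportional to $kD(k)$. Let $\UGT_\infty(D)$ be this law conditioned on survival, and let $\alpha(D)$ be the mean of $\alpha_\infty(o)$ under $\UGT_\infty(D)$.

Take degree sequences $(d_1,\dots,d_n)$ with even sum, whose empirical laws converge to $D$ and whose means converge to the mean of $D$. The configuration model is obtained by matching the half-edges uniformly. Let $\C_n$ be its largest component.

\begin{theorem}\label{t:config}
Assume \eqref{e:D}. Then $0<\alpha(D)<\infty$, and for all $1\ll t_n\ll n$,
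\[
\frac1{|\C_n|}\sum_{x\in\C_n}\big|\alpha(D)\,t_nP_{t_n}(x)-1\big|\to0
\qquad\text{and}\qquad
\frac{2\M(\C_n)}{|\C_n|}\to\frac1{\alpha(D)}
\]
in probability. The same holds for i.i.d.\ degrees of law $D$ conditioned on an even sum. It also holds for the Erd\H os--R\'enyi graph $G(n,\mu/n)$ with $\mu>1$, where $D=\mathrm{Poisson}(\mu)$.
\end{theorem}

\begin{theorem}\label{t:tree}
Assume \eqref{e:D}. Under $\UGT_\infty(D)$, we have $tP_t(o)\to1/\alpha(D)$ in $L^1$ as $t\to\infty$.
\end{theorem}

Theorems 1.6 and 1.8 of \cite{HLYZ} give the convergence of the average of $tP_t(x)$ when $D$ is supported in a bounded interval $[3,\bar d]$. Here $D$ may charge $0$, $1$ and $2$ and may have infinite variance, and the limit holds at a typical individual vertex. The Poisson case answers \cite[Problem 1.16]{HLYZ}.

\subsubsection{Unimodular random networks}

A random locally finite rooted network $(\G,o)$ is \emph{unimodular} if it satisfies the mass transport principle
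\[
\mathbf E\sum_xF(\G,o,x)=\mathbf E\sum_xF(\G,x,o)
\]
for all measurable isomorphism-invariant $F\ge0$; see \cite{AL}. Here $\mathbf E$ averages over $(\G,o)$, whereas $\P$ and $\E$ refer to the walks. A finite network with a uniform root is an example. The network is \emph{ergodic} if every event that does not depend on the root has probability $0$ or $1$. The next theorem is our main result, and both theorems above are deduced from it.

\begin{theorem}\label{t:main}
Let $(\G_n,o_n)$ be unimodular random networks converging in the local weak sense to an ergodic unimodular network $(\G,o)$, and let $t_n\to\infty$. Assume that
\begin{enumerate}
\item[\rm(H1)] the variables $r(o_n)$ are uniformly integrable;
\item[\rm(H2)] $\sup_n\mathbf E[g_{t_n}(o_n)^\kappa]<\infty$ for some $\kappa>1$;
\item[\rm(H3)] $\lim_{L\to\infty}\limsup_{n\to\infty}\mathbf E[g_{t_n}(o_n)-g_L(o_n)]=0$.
\end{enumerate}
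Then $\alpha:=\mathbf E\alpha_\infty(o)$ lies in $(0,\infty)$ and $\mathbf E\alpha_{t_n}(o_n)\to\alpha$. Moreover, for every sequence $\theta_n\in(0,1]$,
\[
\mathbf E\big|(\theta_n^{-1}+\alpha t_n)P^{\theta_n}_{t_n}(o_n)-1\big|\to0 .
\]
\end{theorem}

Taking a constant sequence gives the following.

\begin{corollary}\label{c:fixed}
Let $(\G,o)$ be ergodic and unimodular, with $\mathbf Er(o)<\infty$ and $\mathbf E[g_\infty(o)^\kappa]<\infty$ for some $\kappa>1$. Then $tP_t(o)\to1/\mathbf E\alpha_\infty(o)$ in $L^1$.
\end{corollary}

Since $g_\infty(o)$ is the effective resistance from $o$ to infinity, the hypothesis is often easy to check. For example, Rayleigh monotonicity gives it for stationary ergodic conductances on $\ZZ^d$, $d\ge3$, that are integrable and bounded away from zero. The restriction $\kappa>1$ is sharp.

\begin{theorem}\label{t:counter}
There is an ergodic unimodular network with $\mathbf E\alpha_\infty(o)>0$ and $\limsup_{t\to\infty}t\,\mathbf EP_t(o)=\infty$ in each of the following classes:
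\begin{enumerate}
\item[\rm(i)] transient graphs of bounded degree;
\item[\rm(ii)] networks with $r(o)$ bounded and $\mathbf Eg_\infty(o)<\infty$.
\end{enumerate}
\end{theorem}

Problem 1.19 of \cite{HLYZ} asks whether their theorem on trees extends to all transient reversible random graphs with finite mean degree. Part (i) shows that it does not, and Corollary \ref{c:fixed} supplies a hypothesis under which it does.

\subsubsection{Transitive Markov chains}

A network is \emph{transitive} if its rate-preserving permutations act transitively. We then normalize $r(x)=1$ and drop $x$ from the notation. Put
\[
\chi_t:=\frac{\int_0^t s\,q_s\dd s}{t\int_0^tq_s\dd s},\qquad
\mathrm{Err}_t:=\sup_{0<\theta\le1}\big|(\theta^{-1}+t\alpha_t)P_t^\theta-1\big| .
\]
As $q_s$ decreases, $\chi_t\le1/2$. The number $\chi_t$ is small when most of the expected time spent at the origin during $[0,t]$ accrues well before $t$.

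\begin{theorem}\label{t:trans}
There is an absolute constant $C$ such that, for every transitive chain and every $t>0$,
\[
\mathrm{Err}_t\le C\chi_t^{1/3}\log(1/\chi_t).
\]
For any sequence of transitive chains and times $t_n\to\infty$, we have $\mathrm{Err}_{t_n}\to0$ if and only if $\chi_{t_n}\to0$.
\end{theorem}

\begin{corollary}\label{c:trans}
In each of the following cases, $\chi_t\to0$ and $t\alpha_tP_t\to1$.
\begin{enumerate}
\item[\rm(i)] The chain is fixed and transitive, and $t\to\infty$. It is either transient, or the simple random walk on an infinite transitive graph whose balls of radius $\ell$ have at least $c\ell^2$ vertices for some $c>0$.
\item[\rm(ii)] The chains are finite and transitive, and $\rel\ll t\ll\M$.
\item[\rm(iii)] The chains are simple random walks on finite transitive graphs of bounded degree with $\diam(\G_n)^2\lesssim|V_n|$, and $1\ll t\ll\M$.
\end{enumerate}
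\end{corollary}

Part (i) removes unimodularity from \cite[Theorem 1.12]{HLYZ} and answers Problem 1.17 there. Part (ii) removes the assumption $\M\lesssim|V_n|$ from \cite[Theorem 1.9]{HLYZ}. Part (iii) answers \cite[Problem 1.18]{HLYZ}. The uniformly transient chains of \cite[Theorem 1.11]{HLYZ} are also covered; see Remark \ref{r:ut}.

\subsubsection{Applications to the voter model}

Start the voter model with distinct opinions, and let $x$ copy $y$ at rate $r_{x,y}$. Let $n_t^x$ be the number of voters who hold at time $t$ the initial opinion of $x$. Let $\hat N_t$ be the number who agree with the root at time $t$.

\begin{theorem}\label{t:voter}
In the setting of Theorem \ref{t:main}, put $a_n=\alpha t_n$. For transitive chains with $\chi_{t_n}\to0$, put $a_n=t_n\alpha_{t_n}$. In both cases, the quenched law of $n^{o_n}_{t_n}/a_n$ given $n^{o_n}_{t_n}>0$ converges weakly, in probability, to the exponential law of mean one. In the first case, the annealed law of $\hat N_{t_n}/a_n$ converges to the law with density $xe^{-x}$ on $(0,\infty)$.
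\end{theorem}

The last assertion extends the distributional part of the Sawyer-type theorems for random graphs in \cite{HLYZ}.

\subsection{Discussion of the results and earlier work}

\subsubsection{Meeting and coalescence times}
Oliveira \cite{Ol1} bounded the coalescence time by a constant times the maximal hitting time. He also proved mean field behavior for the coalescence time under fast mixing \cite{Ol2}; the latter result describes the stage with few particles. Exact asymptotics of $\M$ were found by Chen \cite{Chen} for random regular graphs, and in \cite{HLYZ} for degrees in $[3,\bar d]$. Recently Koval, Peres and Trapman \cite{KPT} showed that the meeting and coalescence times on the largest Erd\H os--R\'enyi component have order $n$. They use walks of total rate one, and also treat the near-critical and critical regimes, which we do not consider. Their main theorems do not identify a limiting constant or address the density. To our knowledge, the results of \cite{HLYZ} are still the most general exact asymptotics for $P_t$.

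\subsubsection{The rate equation}
Our starting point is the scheme of van den Berg and Kesten \cite{BK1,BK2}. The loss of density is governed by the probability that two neighbors are occupied, and one estimates that probability by tracing both particles back for a time $h\ll t$. Their argument uses inclusion--exclusion, correlation inequalities, a variance bound and random walk estimates on $\ZZ^d$. In \cite{HLYZ} the scheme serves as a heuristic, and the proofs compute all moments of the cluster size instead. We return to the scheme and bound its errors on an arbitrary network. Only two- and three-particle estimates are needed.

\subsection{Ingredients of the proofs}

Occupation variables are negatively correlated, by an inequality of Arratia \cite{Arr}. Since variances are nonnegative, these correlations must be small on average. This gives a two-sided estimate for the two-point function (Proposition \ref{p:two}).

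Without transitivity, rare regions may hold most of the particles. We exclude this by bounding the $L^\kappa$ norm of $tP_t$ by that of $g_t$ (Theorem \ref{t:upper}). The corresponding bound in \cite[Theorem 3.1]{HLYZ} involves $\sup_xg_t(x)$, which is unbounded on the graphs considered here. As in that proof, we let particles be absorbed by a Poisson cloud of independent walks. Our cloud is inhomogeneous, and we handle the exceptional paths by interpolating between a forward and a backward estimate. Once the density is under control, the ergodic theorem replaces the local rate $\alpha_\infty(x)$ by its mean.

For the configuration model, we count sets of small boundary using the percolation argument in Pete's appendix to \cite{CP}. We then remove those sets, as in Vir\'ag's work on anchored expansion \cite{Vir}, and apply eigenvalue interlacing. Stretched exponential return bounds on Galton--Watson trees are studied in \cite{MS,HMT}. We need such a bound on the finite graph, at all times up to order $n$.

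\subsection{Further problems}

The fifth problem of \cite{HLYZ}, on Gaussian fluctuations, is not addressed here. Our results suggest two further questions.

\begin{open}
Does Corollary \ref{c:fixed} hold with $\kappa=1$ for unweighted graphs of bounded degree? The example in Theorem \ref{t:counter}(ii) uses arbitrarily small rates.
\end{open}

\begin{open}
Find an analogue of Theorem \ref{t:main} for recurrent networks, such as the supercritical percolation cluster in $\ZZ^2$.
\end{open}

\subsection*{Organization of the paper}
Section \ref{s:prelim} collects basic facts. Section \ref{s:upper} proves the $L^\kappa$ bound, and Section \ref{s:two} the two-point estimate. Theorem \ref{t:main} is proved in Section \ref{s:uni} and applied to random graphs in Section \ref{s:cm}. Section \ref{s:trans} treats transitive chains and ends with the proof of Theorem \ref{t:voter}. The examples for Theorem \ref{t:counter} are in the appendix.

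\section{Preliminaries: correlations, collisions and mass transport}\label{s:prelim}

\subsection{The graphical representation}

Give each ordered pair $(x,y)$ an independent Poisson clock of rate $r_{x,y}$. When it rings, a particle at $x$ moves to $y$. Let $\phi_{s,t}(x)$ be the position at time $t$ of a particle placed at $x$ at time $s$, and write $\phi_t=\phi_{0,t}$. Then $\xi_t=\phi_{s,t}(\xi_s)$, so CRW is monotone in its initial state. By duality we may take $n_t^x=|\phi_t^{-1}(x)|$ and $\hat N_t=|\phi_t^{-1}(\phi_t(o))|$. In particular,
\begin{equation}\label{e:dual}
P_t^\theta(x)=\E\big[1-(1-\theta)^{n_t^x}\big].
\end{equation}
The kernel $p_t$ is symmetric and positive semidefinite. We will use that $q_t(x)$ decreases in $t$ and that
\begin{equation}\label{e:psd}
2p_t(x,y)\le q_t(x)+q_t(y).
\end{equation}

The \emph{intensity} of a random set $\eta\subset V$ is the function $v(x)=\P(x\in\eta)$. We call $\eta$ \emph{negatively dependent} if $\P(x_1,\dots,x_k\in\eta)\le\prod_iv(x_i)$ for all distinct $x_1,\dots,x_k$. This property survives independent thinning with site-dependent probabilities. The next lemma is due to Arratia \cite{Arr} for two sites; see \cite{BK2} for inequalities involving more sites. We include a proof for general networks.

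\begin{lemma}\label{l:neg}
If the sites are initially occupied independently, then $\xi_t$ is negatively dependent.
\end{lemma}

\begin{proof}
Suppose first that $V$ is finite. Let $\sigma_{xy}$ send $x$ to $y$ and fix the other sites. The function $f_s(A)=\P(\xi_s\cap A\neq\emptyset)$ increases with $A$, and
\[
\partial_sf_s(A)=\sum_{x,y}r_{x,y}\big(f_s(\sigma_{xy}^{-1}A)-f_s(A)\big).
\]
The sets $A_i(s)=\phi_{t-s,t}^{-1}(x_i)$ are disjoint. As $s$ grows, they jump simultaneously to $\sigma_{xy}^{-1}A_i(s)$ at rate $r_{x,y}$. Such a jump removes $x$ from at most one of them and adds it to at most one other.

Let $\Phi(s)=\E\prod_if_{t-s}(A_i(s))$. In $\Phi'(s)$, the terms containing the increment of exactly one factor cancel against the time derivatives. Each remaining term is a product of a nonpositive increment, a nonnegative increment and nonnegative factors. Hence $\Phi(t)\le\Phi(0)=\prod_i\P(x_i\in\xi_t)$. Since $\xi_0$ has a product law and the $A_i(t)$ are disjoint, $\Phi(t)=\P(x_1,\dots,x_k\in\xi_t)$.

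For infinite $V$, restrict $\xi_0$ to a finite set $A$ and suppress the jumps leaving a finite set $\Lambda\supset A$. Let $\Lambda\uparrow V$, using non-explosion, and then let $A\uparrow V$.
\end{proof}

\begin{lemma}\label{l:duh}
Let $K^\theta_t(x):=\sum_yr_{x,y}\P(x,y\in\xi_t)$, for initial density $\theta$. Then
\begin{equation}\label{e:duh}
P_t^\theta=\theta-\int_0^tp_{t-s}K_s^\theta\dd s,\qquad 0\le K_t^\theta\le\theta^2r .
\end{equation}
\end{lemma}

\begin{proof}
Restrict $\xi_0$ to a finite set $A$. Whenever a particle lands on an occupied site, let it continue as an independent ghost. Particles and ghosts together are independent walks, with mean number $\theta p_t\1_A(x)$ at $x$ at time $t$. Ghosts are created at $z$ at time $s$ at mean rate $\sum_yr_{y,z}\P(y,z\in\xi_s)$. Letting $A\uparrow V$ gives the identity, by monotone convergence. It implies $P_t^\theta\le\theta$, and Lemma \ref{l:neg} then bounds $K_t^\theta$.
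\end{proof}

\subsection{Counting collisions}

For $x\ne y$ and $w\ne z$, let
\[
k_s(x,y;w,z):=\P_{x,y}(X_s=w,\ Y_s=z,\ \tau>s).
\]
By reversibility, $k_s(x,y;w,z)=k_s(w,z;x,y)$. Consequently, for $s>0$,
\begin{equation}\label{e:kac}
\sum_{x\ne y}\P_{x,y}(\tau\in\mathrm ds,\ X_\tau=a)
=\sum_{x\neq y}\sum_{b\ne a}\big(k_s(x,y;a,b)+k_s(x,y;b,a)\big)r_{b,a}\dd s
=2\alpha_s(a)\dd s .
\end{equation}
This is the two-particle case of the time reversal used in \cite[Section 4]{HLYZ}.

\begin{lemma}\label{l:three}
For $x\ne y$,
\begin{equation}\label{e:three}
\E\big[n_h^x(n_h^x-1)n_h^y\big]\le2\int_0^h\E_{x,y}\big[\alpha_{h-s}(X_s);\tau>s\big]\dd s .
\end{equation}
For a transitive chain, with $n_t=n_t^o$ and $A_t:=\int_0^t\alpha_s\dd s$,
\begin{equation}\label{e:mom}
\E n_t=1,\qquad \E[n_t(n_t-1)]=2A_t,\qquad \E[n_t(n_t-1)(n_t-2)]\le12A_t^2 .
\end{equation}
\end{lemma}

\begin{proof}
Three particles move independently until their first collision. Consider the event that this collision is between the first two, at site $a$ and at a time in $\mathrm ds$, while the third is at $b\ne a$. Sum its probability over ordered triples of distinct starting points. If we drop the requirement that the third particle avoided the others, its starting point $z$ contributes $\sum_zp_s(z,b)=1$. By \eqref{e:kac}, the sum is therefore at most $2\alpha_s(a)\dd s$.

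The left side of \eqref{e:three} counts triples whose first two particles end at $x$ and whose third ends at $y$. By the strong Markov property it is at most
\[
\int_0^h\sum_{a\ne b}2\alpha_s(a)k_{h-s}(a,b;x,y)\dd s,
\]
which is the right side of \eqref{e:three}.

The first two formulas in \eqref{e:mom} follow from $\sum_ap_s(a,o)=1$ and \eqref{e:kac}. For the third, there are three choices for the pair that collides first. The same argument gives the bound $3\int_0^t2\alpha_s\cdot2A_{t-s}\dd s\le12A_t^2$.
\end{proof}

\subsection{Unimodular networks}\label{ss:uni}

Let $(\G,o)$ be unimodular with $\mathbf Er(o)<\infty$. All functions and kernels on it are understood to be measurable and isomorphism-invariant. Write
\[
\av f:=\mathbf Ef(o),\qquad\|f\|_\kappa:=\av{|f|^\kappa}^{1/\kappa}.
\]
Suppose that a kernel $S\ge0$ satisfies $\sum_yS(x,y)\le a$ and $\sum_xS(x,y)\le b$, and write $(fS)(y)=\sum_xf(x)S(x,y)$. H\"older's inequality and mass transport give the Schur test
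\begin{equation}\label{e:schur}
\|fS\|_\kappa\le a^{1/\kappa}b^{1-1/\kappa}\|f\|_\kappa,\qquad1\le\kappa<\infty .
\end{equation}
Applied to the minimal transition kernel and $f=r$, this shows that the mean number of jumps by time $t$ is at most $t\av r$. So non-explosion is automatic. Also, $p_t$ preserves $\av\cdot$, contracts every $L^\kappa$, and is a self-adjoint semigroup on $L^2$.

If $(\G,o)$ is ergodic, then
\begin{equation}\label{e:erg}
\|p_sf-\av f\|_1\to0\quad\text{as }s\to\infty,\qquad f\in L^1 .
\end{equation}
Indeed, for $f\in L^2$ the spectral theorem shows that $p_sf$ converges to a function $f_*$ fixed by the semigroup. Then $\mathbf E\sum_yp_1(o,y)(f_*(y)-f_*(o))^2=0$. So $f_*$ does not depend on the root, and is constant. The case $f\in L^1$ follows by density.

\section{General bounds on $P_t$}\label{s:upper}

\begin{theorem}\label{t:upper}
For each $\kappa\in(1,\infty)$ there is $C_\kappa$ such that every unimodular network with $\av r<\infty$ satisfies
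\[
\|P_t\|_\kappa\le C_\kappa\|g_t\|_\kappa/t\qquad\text{for all }t>0 .
\]
For transitive chains, $P_t\le Cg_t/t$ with an absolute constant $C$.
\end{theorem}

The second assertion is contained in \cite[Corollary 3.2]{HLYZ}. It also follows from the proof below.

\begin{proof}
Fix $h>0$, and set
\[
g=g_h,\qquad\psi=\frac1h\int_0^\infty e^{-s/h}p_sg\dd s,\qquad\psi_s=p_s\psi .
\]
Then $0<\psi\le h$, and
\begin{equation}\label{e:psi}
\|\psi_s\|_\kappa\le\|g\|_\kappa,\qquad\psi_s\le e^{s/h}\psi,\qquad\int_0^hp_sg\dd s\le eh\psi .
\end{equation}
Two constants $B,N\ge1$ will be chosen later. For a path $\gamma:[0,h]\to V$, define
\[
c(\gamma)=\sum_w\psi(w)\P_w(X_s=\gamma_s\text{ for some }s\le h),\qquad
S(x,y)=\E_x\big[e^{-Nc(X)/h};X_h=y\big].
\]

\emph{Step 1: absorption by a Poisson cloud.} We claim that
\begin{equation}\label{e:onestep}
P_{2h}\le\frac Nh\psi_h+P_hS .
\end{equation}
Take finite sets $A$ and $\Lambda$. Start one walk from each point of $A$. Start also a cloud of $\mathrm{Poisson}(N\psi(w)/h)$ walks from each $w\in\Lambda$. All these walks are independent. A walk from $A$ is alive until it first meets a cloud walk.

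Place a token on each walk from $A$. When the carrier of a token dies, pass the token to a cloud walk at the same site. When two tokens share a site, discard one. Distinct tokens always have distinct carriers, so their positions form a CRW started from $A$. Each token is carried by a cloud walk or by a living walk from $A$.

The number of cloud walks meeting a given path $\gamma$ is Poisson, and its mean increases to $Nc(\gamma)/h$ as $\Lambda\uparrow V$. Hence
\[
\P(y\in\phi_h(A))\le\frac Nh\psi_h(y)+\sum_{x\in A}S(x,y).
\]
This extends to infinite $A$ by monotonicity. Taking $A=\xi_h$ proves \eqref{e:onestep}.

\emph{Step 2: a lower bound on $c(\gamma)$.} Write $u=\psi(\gamma_0)$, and let
\[
I=\{s\in[0,h]:\ g(\gamma_s)\le Bu,\ \ u/B\le\psi_s(\gamma_s)\le Bu\}.
\]
Consider $W=\int_I\1[X_s=\gamma_s]\dd s$ under the measure $\mu=\sum_w\psi(w)\P_w$. We have $\mu(W)=\int_I\psi_s(\gamma_s)\dd s\ge|I|u/B$. By \eqref{e:psd},
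\[
\mu(W^2)=2\iint_{s<s',\ s,s'\in I}\psi_s(\gamma_s)p_{s'-s}(\gamma_s,\gamma_{s'})\dd s\dd s'
\le2Bu\int_Ig(\gamma_s)\dd s\le2B^2u^2|I| .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cap}
c(\gamma)\ge\mu(W>0)\ge|I|/(2B^4).
\end{equation}

\emph{Step 3: exceptional paths.} Let $F_1$ be the set of paths for which $g(\gamma_s)+\psi_s(\gamma_s)>B\psi(\gamma_0)$ on a set of times of measure greater than $h/4$. Define $F_2$ in the same way, with the inequality $\psi(\gamma_0)>B\psi_s(\gamma_s)$. Outside $F_1\cup F_2$ we have $|I|\ge h/2$. So, with $S_i(x,y)=\P_x(X\in F_i,X_h=y)$,
\[
S\le e^{-N/(4B^4)}p_h+S_1+S_2 .
\]
By Markov's inequality and \eqref{e:psi}, $S_1$ has small row sums:
\[
\sum_yS_1(x,y)\le\frac4{hB\psi(x)}\int_0^h(p_sg+\psi_{2s})(x)\dd s\le\frac{41}B .
\]
By Markov's inequality and symmetry, $S_2$ has small column sums:
\[
\sum_xS_2(x,y)\le\frac4{hB}\int_0^h\sum_{x,z}\frac{\psi(x)p_s(x,z)}{\psi_s(z)}\,p_{h-s}(z,y)\dd s=\frac4B .
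\]
Both kernels are at most $p_h$. By \eqref{e:schur}, the map $f\mapsto fS$ has norm on $L^\kappa$ at most
\[
e^{-N/(4B^4)}+(41/B)^{1/\kappa}+(4/B)^{1-1/\kappa}.
\]
Choose $B$ and then $N$, depending only on $\kappa$, to make this at most $1/4$.

\emph{Step 4: iteration.} Let $a(t)=t\|P_t\|_\kappa$. Taking $h=t/2$ in \eqref{e:onestep} gives $a(t)\le\frac12a(t/2)+2N\|g_t\|_\kappa$. Since $a(s)\le s$ and $g_s$ increases in $s$, iteration yields $a(t)\le4N\|g_t\|_\kappa$.

For a transitive chain, $g=\psi=\psi_s$ is constant. We may take $B=1$ and $I=[0,h]$ in \eqref{e:cap}. Then $S\le e^{-N/2}p_h$, and the same iteration applies to the numbers $P_t$.
\end{proof}

\section{A general framework: the two-point function}\label{s:two}

The next estimate holds on every network. Its first error term accounts for correlations in the initial set. Its second accounts for two initial particles reaching the same site.

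\begin{prop}\label{p:two}
Let $\eta$ be negatively dependent and independent of the clocks, with intensity $v$ bounded by a constant $\bar v$. For $x\ne y$ and $h>0$,
\[
0\le\E_{x,y}\big[v(X_h)v(Y_h);\tau>h\big]-\P\big(x,y\in\phi_h(\eta)\big)\le\bar vI_1+\bar v^3I_2,
\]
where
\begin{align*}
I_1&=\E_{x,y}\big[q_h(X_{h/2})+q_h(Y_{h/2});\tau>h/2\big],\\
I_2&=\int_0^h\E_{x,y}\big[\alpha_{h-s}(X_s)+\alpha_{h-s}(Y_s);\tau>s\big]\dd s .
\end{align*}
\end{prop}

\begin{proof}
For $w\ne z$, put $c(w,z)=v(w)v(z)-\P(w,z\in\eta)\ge0$, and put $c(w,w)=0$. For finitely supported $f\ge0$, the variance of $\sum_{w\in\eta}f(w)$ is nonnegative. Hence
\[
\sum_{w,z}f(w)f(z)c(w,z)\le\bar v\sum_wf(w)^2 .
\]
This extends to all $f\geq0$ by monotone convergence. Taking $f=p_{h/2}(a,\cdot)+p_{h/2}(b,\cdot)$ and keeping only the two cross terms on the left, we obtain
\[
\E_{a,b}\,c(X_{h/2},Y_{h/2})\le\bar v\big(q_h(a)+q_h(b)\big).
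\]

Let $Z_x=|\eta\cap\phi_h^{-1}(x)|$. By the symmetry of $k_h$,
\[
\E[Z_xZ_y]=\sum_{w\ne z}\P(w,z\in\eta)k_h(w,z;x,y)=\E_{x,y}\big[v(X_h)v(Y_h)-c(X_h,Y_h);\tau>h\big].
\]
The Markov property at time $h/2$ shows that $0\le\E_{x,y}[c(X_h,Y_h);\tau>h]\le\bar vI_1$.

For nonnegative integers $i,j$,
\[
0\le ij-\1[i\ge1,j\ge1]\le\binom i2j+i\binom j2 .
\]
Apply this to $Z_x,Z_y$. Negative dependence gives $\E[Z_x(Z_x-1)Z_y]\le\bar v^3\E[n_h^x(n_h^x-1)n_h^y]$, and likewise with $x,y$ exchanged. By \eqref{e:three},
\[
0\le\E[Z_xZ_y]-\P(x,y\in\phi_h(\eta))\le\bar v^3I_2 .
\]
Adding the two estimates completes the proof.
\end{proof}

\section{Estimates for unimodular networks}\label{s:uni}

Throughout this section we assume the hypotheses of Theorem \ref{t:main}. We write $T=t_n$. Functions, averages and norms refer to $(\G_n,o_n)$, while $\alpha=\mathbf E\alpha_\infty(o)$ is the constant of the limit network. It is finite by (H1). Put
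\[
\bar r=\sup_n\av r,\qquad\omega(a)=\inf_{R\ge1}\Big(Ra+\sup_n\av{r\1[r>R]}\Big).
\]
The function $\omega$ is nondecreasing and concave, and $\omega(0+)=0$ by (H1). For any function $0\le b\le1$, mass transport gives
\begin{equation}\label{e:ui}
\mathbf E\sum_yr_{o_n,y}\big(b(o_n)+b(y)\big)=2\av{rb}\le2\omega(\av b).
\end{equation}

\subsection{Estimating the escape rate}

\begin{lemma}\label{l:alpha}
We have
\begin{equation}\label{e:late}
\lim_{L\to\infty}\limsup_{n\to\infty}\av{\alpha_L-\alpha_T}=0,\qquad
\lim_{L\to\infty}\lim_{S\to\infty}\lim_{n\to\infty}\|p_S\alpha_L-\alpha\|_1=0 .
\end{equation}
Moreover, $\av{\alpha_T}\to\alpha$.
\end{lemma}

\begin{proof}
Write $\alpha_L(x)-\alpha_T(x)=\sum_zH(x,z)$, where
\begin{align*}
H(x,z)&=\sum_yr_{x,y}\P_{x,y}(L<\tau\le T,\ X_\tau=z)\\
&=\int_L^T\sum_{y,w}r_{x,y}\big(k_s(x,y;z,w)+k_s(x,y;w,z)\big)r_{w,z}\dd s .
\end{align*}
The last expression is symmetric in $x,z$. By mass transport, the sites $z$ with $r(z)>R$ therefore contribute at most $\av{r\1[r>R]}$ to $\av{\alpha_L-\alpha_T}$.

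Let $R\ge1$. Two independent walks that meet at a site with $r(z)\le R$ stay there for a further time $1/R$ with probability at least $e^{-2}$. For $T\ge L+1$, \eqref{e:psd} and the monotonicity of $q_s$ give
\[
\P_{x,y}(L<\tau\le T,\ r(X_\tau)\le R)\le1\wedge e^2R\int_L^{T+1}p_{2s}(x,y)\dd s\le b(x)+b(y),
\]
where $b=1\wedge e^2R(g_T-g_L)$. By \eqref{e:ui},
\[
\av{\alpha_L-\alpha_T}\le\av{r\1[r>R]}+2\omega\big(e^2R\av{g_T-g_L}\big).
\]
Let $n$, then $L$, then $R$ tend to infinity. This proves the first limit, by (H3) and (H1).

On $\G$, finitely many walks run for a fixed time stay in a large ball with probability close to one. Hence, for fixed $L,S,R$, the variables $\alpha_L(o_n)$ and $p_S(\alpha_L\wedge R)(o_n)$ converge in law to their counterparts on $\G$. As $\alpha_L\le r$, (H1) lets us remove the truncation and pass to the limit in $\av{\alpha_L}$ and in $\|p_S\alpha_L-\alpha\|_1$. By \eqref{e:erg}, the limit of the latter tends to $\mathbf E\alpha_L(o)-\alpha$ as $S\to\infty$, and this tends to zero as $L\to\infty$. Finally, $\av{\alpha_T}\to\alpha$ follows from the first limit and $\av{\alpha_L}\to\mathbf E\alpha_L(o)$.
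\end{proof}

\subsection{Estimating the collision rate}

\begin{lemma}\label{l:close}
Fix $M\ge1$ and $\ep\in(0,1)$, and let $h=\ep T$. Let $\eta$ be a negatively dependent subset of $\G_n$, independent of the clocks, whose law is an equivariant function of $\G_n$. Suppose that its intensity satisfies $v\le M/T$. Put
\[
K(x)=\sum_yr_{x,y}\P(x,y\in\phi_h(\eta)),\qquad f=Tp_hv .
\]
Then, as $n\to\infty$ and uniformly in $\eta$,
\[
\big\|p_h(T^2K-\alpha f^2)\big\|_1\le2M^2\omega(\ep M\bar r)+o(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: removing correlations.} Let
\[
J(x)=T^2\sum_yr_{x,y}\E_{x,y}[v(X_h)v(Y_h);\tau>h].
\]
Apply Proposition \ref{p:two} with $\bar v=M/T$. Drop the indicators in $I_1,I_2$, use $\alpha_s\le r$, and note that the difference estimated there is also at most $\bar v^2$. This gives
\[
0\le J(x)-T^2K(x)\le M^2\sum_yr_{x,y}(b(x)+b(y)),\qquad
b=1\wedge\Big(\frac TMp_{h/2}q_h+\frac MT\int_0^hp_sr\dd s\Big).
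\]
By (H3), $T\av{q_h}\le\frac2\ep\av{g_h-g_{h/2}}\to0$. Thus $\av b\le\ep M\bar r+o(1)$, and \eqref{e:ui} yields
\begin{equation}\label{e:c1}
\|J-T^2K\|_1\le2M^2\omega(\ep M\bar r)+o(1).
\end{equation}

\emph{Step 2: localizing.} Fix $L$, take $n$ so large that $h\ge2L$, and put $F=Tp_{h-L}v$. Then $0\le F\le M$. The spectral theorem gives, for every $s>0$,
\[
\mathbf E\sum_yp_s(o_n,y)\big(F(y)-F(o_n)\big)^2=2\av{F(F-p_sF)}
\le2M^2\sup_{\lambda\ge0}\lambda se^{-\lambda h}\le\frac{M^2s}h .
\]
So the function $\sigma_s(x)=\E_x|F(X_s)-F(x)|$, which is at most $M$, has $\av{\sigma_s}\to0$ for fixed $s$. By \eqref{e:ui}, also $\av{r\sigma_s}\to0$. Dividing the display by $s$ and letting $s\downarrow0$, Fatou's lemma and Cauchy--Schwarz give
\[
\mathbf E\sum_yr_{o_n,y}|F(y)-F(o_n)|\le M\sqrt{\bar r/h}\to0 .
\]

Replacing $\{\tau>h\}$ by $\{\tau>L\}$ changes $J$ by at most $M^2(\alpha_L-\alpha_T)$. By the Markov property at time $L$, the result is
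\[
\sum_yr_{x,y}\E_{x,y}[F(X_L)F(Y_L);\tau>L].
\]
This differs from $\alpha_L(x)F(x)^2$ by at most $M\sum_yr_{x,y}(\sigma_L(x)+\sigma_L(y)+|F(y)-F(x)|)$. Since also $f=p_LF$, we conclude that
\begin{equation}\label{e:c2}
\|J-\alpha_LF^2\|_1\le M^2\av{\alpha_L-\alpha_T}+o(1),\qquad\|F^2-f^2\|_1\le2M\av{\sigma_L}=o(1).
\end{equation}

\emph{Step 3: averaging the rate.} Let $\beta=\alpha_L-\alpha$, so that $|\beta|\le r+\alpha$. For fixed $S$,
\[
\big|p_S(\beta F^2)(x)-F(x)^2p_S\beta(x)\big|\le2M\sum_zp_S(x,z)|\beta(z)|\,|F(z)-F(x)| .
\]
By mass transport, the right side has mean $2M\av{|\beta|\sigma_S}=o(1)$. As $p_{h-S}$ is a contraction,
\begin{equation}\label{e:c3}
\|p_h(\beta F^2)\|_1\le M^2\|p_S\alpha_L-\alpha\|_1+o(1).
\end{equation}
Add \eqref{e:c1}--\eqref{e:c3}. Let $n$, then $S$, then $L$ tend to infinity, and apply Lemma \ref{l:alpha}. None of the final bounds depends on $\eta$.
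\end{proof}

\subsection{From the collision rate to the density}

\begin{proof}[Proof of Theorem \ref{t:main}]
Passing to a subsequence, we may assume that $T\theta_n\to\lambda\in[0,\infty]$. If $\lambda=0$, then \eqref{e:duh} gives $\|1-P_T^{\theta_n}/\theta_n\|_1\le\bar rT\theta_n\to0$, which suffices.

\emph{The case $0<\lambda<\infty$.} Let $M=\lambda+1$, and let $U_a=TP_{aT}^{\theta_n}$ for $a\in[0,1]$. For large $n$ we have $0\le U_a\le M$. For $b\in[\ep,1]$, apply Lemma \ref{l:close} to $\eta=\xi_{(b-\ep)T}$, using the clocks after that time. By \eqref{e:duh}, the function $f$ in the lemma satisfies $\|f-U_b\|_1\le\ep\bar rM^2$. Hence, uniformly in $b\in[\ep,1]$,
\[
\big\|p_{\ep T}(T^2K_{bT}^{\theta_n}-\alpha U_b^2)\big\|_1\le2M^2\omega(\ep M\bar r)+2\alpha\ep\bar rM^3+o(1).
\]
Equation \eqref{e:duh} reads $U_a=T\theta_n-\int_0^ap_{(a-b)T}(T^2K_{bT}^{\theta_n})\dd b$. Use the last display for $b\in[\ep,a-\ep]$. For the other values of $b$, use $\|T^2K_{bT}^{\theta_n}-\alpha U_b^2\|_1\le(\bar r+\alpha)M^2$. Letting $n\to\infty$ and then $\ep\to0$, we obtain
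\[
\sup_{a\le1}\Big\|U_a-\lambda+\alpha\int_0^ap_{(a-b)T}(U_b^2)\dd b\Big\|_1\to0 .
\]
The function $w(a)=(\lambda^{-1}+\alpha a)^{-1}$ solves $w(a)=\lambda-\alpha\int_0^aw(b)^2\dd b$. Therefore
\[
\|U_a-w(a)\|_1\le o(1)+2\alpha M\int_0^a\|U_b-w(b)\|_1\dd b .
\]
Gronwall's inequality gives the required conclusion:
\begin{equation}\label{e:finite}
\big\|TP_T^{\theta_n}-(\lambda^{-1}+\alpha)^{-1}\big\|_1\to0 .
\end{equation}

\emph{Positivity of $\alpha$.} By Theorem \ref{t:upper} and (H2), there is $C_1$ such that
\begin{equation}\label{e:apriori}
\|TP_{aT}\|_\kappa\le C_1/a,\qquad0<a\le1 .
\end{equation}
Put $m(a)=T\av{P_{aT}}$. By monotonicity, \eqref{e:finite} applied to the density $\lambda/T$ gives $\liminf_nm(1)\ge(\lambda^{-1}+\alpha)^{-1}$ for every finite $\lambda>0$. As $m(1)\le C_1$, it follows that $\alpha>0$ and $\liminf_nm(1)\ge1/\alpha$.

\emph{The case $\lambda=\infty$.} The same comparison gives $\av{(1/\alpha-TP_T^{\theta_n})^+}\to0$. Since $P_T^{\theta_n}\le P_T$, it remains to prove
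\begin{equation}\label{e:limsup}
\limsup_nm(1)\le1/\alpha .
\end{equation}
By \eqref{e:duh}, $m$ is absolutely continuous, with $-m'(a)=T^2\av{K^1_{aT}}$ almost everywhere. Fix $0<\ep<\delta<1/2$ and $M\ge1$, and let $a\in[2\delta,1]$. Thin $\xi_{(a-\ep)T}$ independently to a set $\eta$ of intensity $v=P_{(a-\ep)T}\wedge(M/T)$. By \eqref{e:apriori},
\[
T\av v\ge m(a-\ep)-e_M\ge m(a)-e_M,\qquad e_M:=(C_1/\delta)^\kappa M^{1-\kappa}.
\]
Thinning can only lower the collision rate at time $aT$. Moreover, $\av{f^2}\ge\av f^2=(T\av v)^2$. So Lemma \ref{l:close} gives
\[
-m'(a)\ge\alpha m(a)^2-2\alpha e_MC_1/\delta-2M^2\omega(\ep M\bar r)-o(1).
\]
Choosing $M$ large and then $\ep$ small, we see that $-m'\ge\alpha m^2-o(1)$ almost everywhere on $[2\delta,1]$, uniformly. On this interval $m\ge m(1)\ge1/(2\alpha)$ for large $n$. Hence $(1/m)'\ge\alpha-o(1)$, and $1/m(1)\ge(1-2\delta)\alpha-o(1)$. Letting $\delta\to0$ proves \eqref{e:limsup}.
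\end{proof}

\section{Random graphs: giant components and Galton--Watson trees}\label{s:cm}

We now verify the hypotheses of Theorem \ref{t:main} for the configuration model. In this section $\P$ and $\E$ also refer to the random matching. Convergence of the mean degrees implies that the empirical degree laws are uniformly integrable.

Let $\zeta>0$ be the survival probability of $\UGT(D)$. We use the following results of Bollob\'as and Riordan \cite{BR}; see their Theorems 1 and 2 and their extension to local properties. They apply because \eqref{e:D} forces $D([3,\infty))>0$.
\begin{enumerate}
\item[(BR1)] In probability, $|\C_n|/n\to\zeta$, the second largest component has size $o(n)$, and the law of $\C_n$ with a uniform root converges locally to $\UGT_\infty(D)$.
\item[(BR2)] For each $\ep>0$ there is $b>0$ with the following property. If $n>1/b$ and a degree sequence with $n_j$ vertices of degree $j$ satisfies $\sum_jj|n_j/n-D(j)|<b$, then its configuration model has a component larger than $(\zeta-\ep)n$ with probability at least $1-e^{-bn}$.
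\end{enumerate}

The next fact is known; see \cite{LPP,AL}. We give a short proof that allows leaves.

\begin{lemma}\label{l:erg}
The unimodular law $\UGT_\infty(D)$ is ergodic.
\end{lemma}

\begin{proof}
Bias $\UGT(D)$ by the degree of the root, and choose a uniform edge at the root. Its two sides are independent Galton--Watson trees with the same law. Condition both to be infinite. Extend the edge to a bi-infinite path by moving, on each side, to a uniform child with infinitely many descendants. Deleting the edges of this path leaves an i.i.d.\ sequence of rooted trees indexed by $\ZZ$.

An event $A$ that does not depend on the root is a shift-invariant event of this sequence. Replacing $A$ by its complement if necessary, we may assume that it has probability zero. Then under $\UGT(D)$, almost surely $A$ fails if some edge at the root has two infinite sides. By mass transport, almost surely $A$ fails if any edge has two infinite sides. A surviving supercritical tree almost surely has such an edge.
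\end{proof}

\subsection{Sets with small boundary}

For a vertex set $S$, let $\vol(S)=\sum_{x\in S}d_x$, and let $\partial S$ be the set of edges leaving $S$. Call $S$ \emph{$\delta$-thin} if it is connected, $\vol(S)\le\delta n$ and $|\partial S|\le\delta\vol(S)$.

\begin{lemma}\label{l:thin}
There are $\delta,c>0$ such that, for all large $n$, all vertices $x$ and all $k\ge1$,
\[
\P(x\text{ lies in a $\delta$-thin set of volume }k)\le e^{-ck}.
\]
\end{lemma}

\begin{proof}
Let $\bar D$ be the mean of $D$. By \eqref{e:D}, we can choose $\Delta$ and $u_0\in(0,1)$ with
\[
(1-u_0)^2\sum_{j\le\Delta}j^2D(j)/\bar D>2 .
\]
Let $\nu$ give mass $(1-u_0)^2jD(j)/\bar D$ to $j-2$ for $1\le j\le\Delta$, and its remaining mass to $-2$. Then $\nu$ has positive mean. So there are $\beta,c>0$ with $\int e^{-\beta z}\nu(\mathrm dz)=e^{-4c}$.

Delete each edge independently with probability $u\le u_0$, and explore the remaining cluster of $x$. Initially the half-edges of $x$ are active. At each step, choose an active half-edge, and reveal its partner and whether the edge is kept. Matched half-edges cease to be active. When a vertex joins the cluster, its unmatched half-edges become active. Stop when no half-edge is active, or when the explored cluster has volume greater than $\delta n$.

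Let $Z_i$ be the number of active half-edges after $i$ steps. Its increments are at least $-2$. An increment equals $j-2$ if the edge is kept and leads to a previously untouched vertex of degree $j$. Before the exploration stops, at most $\delta n+1$ vertices have been touched. So this outcome has conditional probability at least
\[
(1-u)\frac{j(n_j-\delta n-1)}{\sum_yd_y}.
\]
For small $\delta$ and large $n$, the increments therefore conditionally dominate $\nu$. The stopped process $e^{-\beta Z_i+4ci}$ is then a supermartingale, starting at a value at most one. If the cluster has volume $k\le\delta n$, the exploration ends at $Z=0$ after at least $k/2$ steps. This event thus has probability at most $e^{-2ck}$.

Given a graph in which $x$ lies in a $\delta$-thin set $S$ of volume $k$, the cluster of $x$ equals $S$ with probability at least $(1-u)^ku^{\delta k}$. Choose $u$ small, and then decrease $\delta$, so that $(1-u)u^\delta\ge e^{-c}$. Comparing the two bounds proves the lemma.
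\end{proof}

Fix these $\delta$ and $c$, and let $W_k$ be the union of all $\delta$-thin sets of volume at least $k$. Then $\E|W_k|\le Cne^{-ck}$. For $B\ge1$, Markov's inequality and (BR1) show that the event
\begin{equation}\label{e:good}
|\C_n|\ge\zeta n/2,\qquad|W_k|\le Bne^{-ck/2}\quad\text{for all }k\ge1
\end{equation}
has probability at least $1-C/B-o(1)$. On this event $W_{k_0}=\emptyset$ for some $k_0\ge1/\delta$ of order $\log n$.

By uniform integrability, choose $\delta'\in(0,\zeta/4)$ so that $|S|\le\delta'n$ implies $\vol(S)\le\delta n$. On \eqref{e:good}, for $k\ge1/\delta$,
\begin{equation}\label{e:iso}
|\partial S|\ge\vol(S)/k\qquad\text{whenever }S\subset\C_n\setminus W_k\text{ and }|S|\le\delta'n .
\end{equation}
It suffices to check this for nonempty connected $S$. If $\vol(S)<k$, use $|\partial S|\ge1$. Otherwise $S$ is not $\delta$-thin.

\subsection{Return probabilities and the meeting time}

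In this subsection, averages and norms refer to a uniform vertex of $\C_n$.

\begin{lemma}\label{l:heat}
On the event \eqref{e:good}, for large $n$,
\[
\av{q_s}\le Ce^{-c's^{1/3}}+C/n\quad\text{for all }s\ge0,\qquad\|g_n\|_2\le C,
\]
where $C$ and $c'>0$ may depend on $B$, but not on $n$ or the realization.
\end{lemma}

\begin{proof}
Let $\mathcal E(f)$ be the sum of $(f(x)-f(y))^2$ over the edges of $\C_n$. Suppose that $f$ is supported on a set as in \eqref{e:iso}. Applying \eqref{e:iso} to the level sets of $f^2$ gives
\[
\frac1k\sum_xd_xf(x)^2\le\sum_{\text{edges }xy}|f(x)^2-f(y)^2|\le\mathcal E(f)^{1/2}\Big(2\sum_xd_xf(x)^2\Big)^{1/2}.
\]
As $d_x\ge1$ on $\C_n$, we obtain the Cheeger inequality
\begin{equation}\label{e:cheeger}
\mathcal E(f)\ge\frac1{2k^2}\sum_xf(x)^2 .
\end{equation}

We now use the spectral profile argument of \cite{GMT}. Let $p_s^{(k)}$ be the kernel of the walk on $\C_n$ killed on $W_k$. Fix $x\in\C_n\setminus W_k$, and put
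\[
f_s=p_s^{(k)}(x,\cdot),\qquad I(s)=\sum_yf_s(y)^2=p^{(k)}_{2s}(x,x),\qquad a=\frac1{\delta'n}.
\]
The function $(f_s-a)^+$ is supported on at most $\delta'n$ vertices, and the sum of its squares is at least $I(s)-2a$. So
\[
I'(s)=-2\mathcal E(f_s)\le-2\mathcal E((f_s-a)^+)\le-k^{-2}(I(s)-2a).
\]
It follows that
\begin{equation}\label{e:killed}
p_s^{(k)}(x,x)\le2a+e^{-s/(2k^2)} .
\end{equation}

The killed generator is a principal submatrix of the symmetric generator on $\C_n$. By Cauchy's interlacing theorem, $\operatorname{Tr}p_s\le|W_k|+\operatorname{Tr}p_s^{(k)}$. Hence
\[
\av{q_s}\le C\big(e^{-ck/2}+e^{-s/(2k^2)}+1/n\big).
\]
For $s\geq\delta^{-3}$, take $k=\lceil s^{1/3}\rceil$ to get the first assertion. For smaller $s$ it is trivial.

Taking $k=k_0$ in \eqref{e:killed} gives $\max_xq_s(x)\le C/n$ for $s\ge\log^4n$. Since $q_s\le1$, Minkowski's inequality yields
\[
\|g_n\|_2\le\int_0^{\log^4n}\av{q_s}^{1/2}\dd s+n\cdot\frac Cn\le C' .\qedhere
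\]
\end{proof}

\begin{lemma}\label{l:gap}
On the event \eqref{e:good}, outside an event of probability $o(1)$, we have $\rel(\C_n)\le C\log^2n$.
\end{lemma}

\begin{proof}
Take $b$ from (BR2) with $\ep=\delta'/2$. Let $F$ be a set of at most $2c_1n$ half-edges, of even size. Given that $F$ is matched within itself, the other half-edges form a configuration model. By uniform integrability, (BR2) applies to it if $c_1$ is small and $n$ is large. For small $c_1$ there are at most $e^{bn/2}$ choices of $F$. So, with high probability, deleting any $c_1n$ or fewer edges leaves a component larger than $(\zeta-\delta'/2)n$.

Together with (BR1), this shows that $|\partial S|>c_1n$ for all $S\subset\C_n$ with $\delta'n\le|S|\le|\C_n|/2$. Combining this with \eqref{e:iso}, we get $|\partial S|\ge\vol(S)/k_0$ for all $S\subset\C_n$ with $|S|\le|\C_n|/2$, once $n$ is large. Apply the argument for \eqref{e:cheeger} to the positive and negative parts of a function minus its median. This gives $\rel\le2k_0^2$.
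\end{proof}

\subsection{Proofs of Theorems \ref{t:config} and \ref{t:tree}}

\begin{proof}[Proof of Theorem \ref{t:config}]
Fix $B$ and a metric for local weak convergence. By (BR1), there are $\ep_n\to0$ such that, with high probability, the law of the uniformly rooted $\C_n$ is within $\ep_n$ of $\UGT_\infty(D)$. Let $\Omega_n$ be the event that this holds, together with \eqref{e:good} and the conclusion of Lemma \ref{l:gap}. Then $\liminf_n\P(\Omega_n)\ge1-C/B$.

Take any sequence of realizations in $\Omega_n$. It satisfies (H1) because $|\C_n|\ge\zeta n/2$. It satisfies (H2) and (H3) by Lemma \ref{l:heat} and $t_n\ll n$. Its limit is ergodic by Lemma \ref{l:erg}. Theorem \ref{t:main} gives the first limit along this sequence. Applied with times $\sqrt n$, it also gives $\av{\alpha_{\sqrt n}}\to\alpha(D)$.

By \eqref{e:kac}, the stationary meeting time has an atom $1/|\C_n|$ at zero and density $2\av{\alpha_s}/|\C_n|$ at $s>0$. This density is $O(1/n)$, so $\M\gtrsim n$. We apply the density estimate of Aldous and Brown \cite[Lemma 13]{AB} to the hitting time of the diagonal, as in \cite[Section 5.2]{HLYZ}. It states that
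\[
1-\frac{2\rel+s}{\M}\le\frac{2\av{\alpha_s}\M}{|\C_n|}\le1+\frac{\rel}{2s}.
\]
Taking $s=\sqrt n$ gives the second limit. The realizations were arbitrary, so both limits are uniform on $\Omega_n$. Letting $B\to\infty$ gives convergence in probability.

For i.i.d.\ degrees, condition on the degree sequence. Its empirical law and mean converge in probability, and hence almost surely along subsequences. The same is true for $G(n,\mu/n)$, where in addition $\sum_xd_x^2=O(n)$ with high probability. Given its degrees, that graph is a configuration model conditioned to be simple. Under this second moment bound, simplicity has probability bounded away from zero \cite{Jan}. So convergence in probability is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tree}]
Take $B$ large and a sequence of realizations in $\Omega_n$. By local convergence and Lemma \ref{l:heat}, under $\UGT_\infty(D)$ we have $\mathbf E[g_L(o)^2]\le C^2$ for every $L$. Hence $\mathbf E[g_\infty(o)^2]<\infty$, and Corollary \ref{c:fixed} applies.
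\end{proof}

\section{Transitive chains: a criterion for mean field behavior}\label{s:trans}

No mass transport is used for transitive chains, so they need not be unimodular. Recall that $A_t=\int_0^t\alpha_s\dd s$.

\subsection{A renewal identity}

Run two independent walks from the same site. They are together at time $s$ with probability $q_{2s}$. Decomposing according to their last separation before time $t$ gives
\begin{equation}\label{e:renew}
1=q_{2t}+2\int_0^tq_{2s}\alpha_{t-s}\dd s,\qquad\text{and hence}\qquad t=\frac{g_{2t}}2+2\int_0^tq_{2s}A_{t-s}\dd s .
\end{equation}
Use the first identity at time $t$ and the second at time $2t$. By monotonicity,
\begin{equation}\label{e:ag}
\alpha_tg_{2t}\le1,\qquad A_tg_{2t}\le2t .
\end{equation}
The definition of $\chi_t$ and the monotonicity of $q$ give, for $0<s\le t$,
\begin{equation}\label{e:chi}
q_s\le2\chi_t\,tg_t/s^2,\qquad g_t-g_s\le\chi_t\,tg_t/s .
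\end{equation}
Now use the first identity at time $2t$, splitting the integral at $t$. This yields
\[
1\le q_{4t}+\alpha_tg_{2t}+2q_{2t}A_t .
\]
By \eqref{e:ag}, \eqref{e:chi} and $g_t\le t$, the first and third terms are at most $2\chi_t$ and $8\chi_t$. Also $g_{2t}\le g_t+tq_t\le(1+2\chi_t)g_t$. Therefore
\begin{equation}\label{e:alphag}
1-12\chi_t\le\alpha_tg_t\le1 .
\end{equation}
Finally, $q\le1$ implies $\int_0^tsq_s\dd s\ge g_t^2/2$, so $t/g_t\ge1/(2\chi_t)$. In particular,
\begin{equation}\label{e:div}
\chi_t\to0\quad\text{implies}\quad t\alpha_t\to\infty .
\end{equation}

\subsection{Proof of Theorem \ref{t:trans}}

\begin{proof}[Proof of the error bound]
All constants in this proof are absolute. By Theorem \ref{t:upper}, \eqref{e:ag} and $P_t^\theta\le\theta$, we have $\mathrm{Err}_t\le C$. So we may assume that $\delta:=\chi_t^{1/3}$ is small. Put $h=\delta t$ and $g=g_t$. By \eqref{e:chi}, $g_h\ge(1-\delta^2)g$. Then \eqref{e:ag}--\eqref{e:alphag} give
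\begin{equation}\label{e:scales}
q_h\le\frac{2\delta g}t,\qquad\alpha_s=\frac{1+O(\delta)}g\quad(h/2\le s\le t),\qquad A_{2h}=O(h/g).
\end{equation}

Fix $\theta$ and write $y_s=1/P_s^\theta$. Let $Z$ be the number of particles of $\xi_s$ that are at $o$ at time $s+u$. By Lemma \ref{l:neg} and \eqref{e:mom}, $\E Z=P_s^\theta$ and $\E Z^2\le P_s^\theta+2A_u(P_s^\theta)^2$. Since $P^\theta_{s+u}\ge(\E Z)^2/\E Z^2$,
\begin{equation}\label{e:y}
0\le y_{s+u}-y_s\le2A_u .
\end{equation}
In particular, $y_t\le y_0+4t/g$ and $y_{2h}=y_0+O(h/g)$.

Let $s\in[2h,t]$ and $v=P_{s-h}^\theta$. Theorem \ref{t:upper} gives $v=O(g/s)$. Hence $vA_h=O(h/s)$, and $vy_s=1+O(h/s)$ by \eqref{e:y}. Apply Proposition \ref{p:two} to $\xi_{s-h}$ and sum against $r_{o,y}$. This gives
\[
|K_s^\theta-\alpha_hv^2|\le2vq_h\alpha_{h/2}+2v^3\int_0^h\alpha_u\alpha_{h-u}\dd u\le v^2\alpha_{h/2}\big(2q_hy_t+4vA_h\big).
\]
By \eqref{e:duh}, $y_s'=K_s^\theta y_s^2$ almost everywhere. Thus
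\[
y_s'=\frac1g\Big(1+O\big(\delta+h/s+q_hy_t\big)\Big).
\]
Integrating over $[2h,t]$ and using \eqref{e:scales}, we get
\[
y_t=y_0+\frac tg+O\Big(\delta\log(1/\delta)\big(y_0+t/g\big)\Big).
\]
Here $y_0=1/\theta$, and $t/g=(1+O(\delta^3))t\alpha_t$ by \eqref{e:alphag}. This is the required bound.
\end{proof}

\begin{proof}[Proof of the converse]
Suppose that $t=t_n\to\infty$ and $\mathrm{Err}_t\to0$. Since $\alpha_s\ge e^{-2s}$, we have $A_t\ge A_1>2/5$ for large $n$. Fix $b\in(0,2/5)$ and take $\theta=b/A_t$. By \eqref{e:dual}, Bonferroni's inequality and \eqref{e:mom},
\[
P_t^\theta/\theta\le1-\theta A_t+2\theta^2A_t^2=1-b+2b^2 .
\]
On the other hand, $\mathrm{Err}_t\to0$ gives
\[
P_t^\theta/\theta\ge\frac{1-o(1)}{1+\theta t\alpha_t}\ge1-b\,\frac{t\alpha_t}{A_t}-o(1).
\]
As $b$ is arbitrary and $t\alpha_t\le A_t$, we conclude that $t\alpha_t/A_t\to1$. Moreover,
\[
A_t-t\alpha_t\ge A_1-\alpha_t\ge2/5-A_t/t .
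\]
Dividing by $A_t$ shows that $A_t\to\infty$.

Insert $A_{t-s}\le A_t-s\alpha_t$ in the second identity of \eqref{e:renew}. Together with \eqref{e:ag}, this gives
\[
t\alpha_t\le\frac t{g_{2t}}\le\frac12+A_t-t\alpha_t\chi_{2t}.
\]
Hence $\chi_{2t}\to0$. Since $g_{2t}\le2g_t$, we have $\chi_t\le4\chi_{2t}\to0$.
\end{proof}

\subsection{Finite and infinite transitive graphs}

Consider a transitive graph of degree $k$. Let $\beta(\rho)$ be the number of vertices within distance $\rho$ of a given vertex. We need the bound
\begin{equation}\label{e:log}
q_s\le4\int_0^\infty\frac{e^{-u}}{\beta\big(\sqrt{s/(2ku)}\big)}\dd u .
\end{equation}
It follows from the spectral embedding argument of Lyons and Oveis Gharan \cite{LOG}, which we recall. Let $\Pi$ be the spectral projection of minus the generator on $[0,\lambda]$, and let $\mu(\lambda)=\Pi(x,x)$. Then
\[
\frac1k\sum_{y\sim x}\|\Pi\1_x-\Pi\1_y\|_{\ell^2}^2\le2\lambda\mu(\lambda).
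\]
By the triangle inequality, $\Pi(x,y)\ge\mu(\lambda)/2$ whenever $y$ is within distance $(2k\lambda)^{-1/2}$ of $x$. Since $\sum_y\Pi(x,y)^2=\mu(\lambda)$, we get $\mu(\lambda)\le4/\beta((2k\lambda)^{-1/2})$. Now use $q_s=\int_0^\infty e^{-u}\mu(u/s)\dd u$.

For part (iii) of Corollary \ref{c:trans}, and nowhere else, we use the linear case of the persistence of polynomial growth, due to Tessera and Tointon \cite{TT1,TT2}. There are absolute constants $c_0,C_0>0$ such that, in every connected locally finite transitive graph and for every integer $j\ge1$,
\begin{equation}\label{e:tt}
\beta(j)\le c_0j^2\beta(1)\quad\Longrightarrow\quad\beta(m)\le C_0\frac mj\beta(j)\quad\text{for all }m\ge j .
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:trans}]
By Theorem \ref{t:trans} and \eqref{e:div}, it suffices to show that $\chi_t\to0$.

(i) In the transient case this follows from dominated convergence. In the remaining case, \eqref{e:log} gives $q_s\le C/s$. So $\chi_t\le C/g_t$, which tends to zero by recurrence.

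(ii) Let $n=|V|$, and let $\lambda_2,\dots,\lambda_n$ be the nonzero eigenvalues of minus the generator. Then $nq_s=1+\sum_{i\ge2}e^{-\lambda_is}$. The eigentime identity gives $\sum_{i\ge2}\lambda_i^{-1}=2\M$; see \cite[Section 2.2]{HLYZ}. Hence
\begin{equation}\label{e:eig}
ng_t\ge2(1-e^{-t/\rel})\M,\qquad n\int_0^tsq_s\dd s\le t^2/2+2\rel\M .
\end{equation}
For $t\ge\rel$, this gives $\chi_t\le C(t/\M+\rel/t)$.

(iii) Again write $n=|V|$, which tends to infinity. Fix an integer $\ell\ge1$. Apply \eqref{e:tt} to the transitive graph obtained by joining vertices at distance at most $\ell$. For $\ell\le\rho\le\diam$, take $j=\lfloor\rho/\ell\rfloor$ and $m=\lceil\diam/\ell\rceil$. Then either $\beta(\rho)\ge c_0\beta(\ell)\rho^2/(4\ell^2)$, or $n\le4C_0\beta(\rho)\diam/\rho$. Including the trivial ranges $\rho<\ell$ and $\rho>\diam$, we obtain
\[
\frac1{\beta(\rho)}\le C\Big(\frac{\ell^2}{\beta(\ell)\rho^2}+\frac{\ell^3}{\rho^3}+\frac{\diam}{n\rho}+\frac1n\Big),\qquad\rho>0 .
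\]
By \eqref{e:log} and $\diam^2\lesssim n$, it follows that
\begin{equation}\label{e:four}
\chi_t\le\frac C{g_t}\Big(\frac{\ell^2}{\beta(\ell)}+\frac{\ell^3}{\sqrt t}+\sqrt{\frac tn}+\frac tn\Big),
\end{equation}
with $C$ independent of $\ell$. Note that $g_t\ge1/2$ for $t\ge1$, so the second term contributes $o(1)$ for fixed $\ell$. We treat the others along subsequences.

If $t/n\to0$, the last two terms contribute $o(1)$. Suppose instead that $t\gtrsim n$. Transitive graphs satisfy $\rel\le2k\diam^2$ \cite[Chapter 13]{LP}, so $t\gtrsim\rel$. By \eqref{e:eig}, $g_t\gtrsim\M/n\gg t/n$, and again the last two terms contribute $o(1)$.

For the first term, pass to a subsequence along which the graphs converge locally. If the limit is recurrent, then $g_t\to\infty$, and we take $\ell=1$. If it is transient, then the Nash-Williams criterion shows that $\beta(\ell)/\ell^2$ is unbounded in the limit graph. A suitable fixed $\ell$ then makes the first term of \eqref{e:four} as small as we wish, for all large $n$.
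\end{proof}

\begin{remark}\label{r:ut}
For uniformly transient transitive chains in the sense of \cite{HLYZ}, the integral $\int_{L\wedge\rel}^{\rel}q_s\dd s$ tends to zero as $n\to\infty$ and then $L\to\infty$. It is shown there that $\M$ then has order $n=|V|$. Use $q_{s+u}-1/n\le e^{-u/\rel}(q_s-1/n)$, and distinguish the cases $\rel\le2L$ and $\rel>2L$. For $L\geq1$ this gives
\[
g_t\chi_t\le\frac{L^4}t+\frac tn+2Le^{-L/2}+3\int_{L\wedge\rel}^{\rel}q_s\dd s .
\]
Thus $\chi_t\to0$ for $1\ll t\ll\M$.
\end{remark}

\subsection{Consequences for the voter model}

\begin{proof}[Proof of Theorem \ref{t:voter}]
In both settings $a_n\to\infty$; for transitive chains this is \eqref{e:div}. Write $Z=n_{t_n}^{o_n}$. Fix $\lambda>0$ and take $\theta_n=1-e^{-\lambda/a_n}$. By \eqref{e:dual} and Theorem \ref{t:main} or \ref{t:trans},
\[
\E\big[1-e^{-\lambda Z/a_n}\mid Z>0\big]=\frac{P_{t_n}^{\theta_n}(o_n)}{P_{t_n}(o_n)}\to\frac\lambda{1+\lambda}
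\]
in probability. This proves the first assertion.

In the unimodular setting, mass transport gives $\mathbf E\,\P(\hat N_{t_n}=j)=j\,\mathbf E\,\P(Z=j)$. For continuous $F$ with compact support in $(0,\infty)$, we deduce that
\[
\mathbf E\,\E F(\hat N_{t_n}/a_n)=\mathbf E\Big[a_nP_{t_n}(o_n)\,\E\big[(Z/a_n)F(Z/a_n)\mid Z>0\big]\Big]\to\int_0^\infty xF(x)e^{-x}\dd x .
\]
Here we used that $a_nP_{t_n}(o_n)\to1$ in $L^1$. The limit measure has mass one, so the convergence is weak.
\end{proof}

\appendix
\section{Two counterexamples}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Attach i.i.d.\ finite networks of finite mean size to the vertices of $\ZZ^3$. Call a lattice vertex together with its attachment a \emph{cell}. Bias the law by the size of the cell at the origin, and choose the root uniformly in that cell. The resulting network is unimodular, ergodic and transient. The mean $\av f$ is the expected sum of $f$ over an unbiased cell, divided by the expected size of a cell.

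In both examples the total rates are bounded. Two walks from $x$ spend expected time $g_\infty(x)/2<\infty$ together, so they separate for a last time. Hence $\alpha_\infty$ is positive at some vertex, and mass transport gives $\av{\alpha_\infty}>0$.

(i) Attach a path of length $L$, where $\P(L\ge\ell)=\ell^{-3/2}$ for integers $\ell\ge1$. Suppose that $t\ge1$ and $L\ge20\sqrt t$. By Kolmogorov's maximal inequality, the particle from the middle of the path stays in the path up to time $t$ with probability at least $1/2$. Therefore $t\av{P_t}\ge ct\cdot t^{-3/4}\to\infty$.

(ii) For $K\in\{4^j:j\ge2\}$, define $\Gamma_K$ as follows. Take a binary tree with levels $0,\dots,K$, and give each tree edge rate $2^{-K}$. Join every two vertices of level $k$ by an edge of rate $2^{-k}$. Join one leaf to the lattice vertex by an edge of rate one. Attach $\Gamma_K$ with probability $2^{-K}K^{-5/4}$, and attach nothing with the remaining probability. Total rates are bounded, and cells have finite mean size.

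From a vertex $x$ of level $k$, send a unit flow to infinity. First spread it uniformly over level $k$, at energy cost at most one. Then send it uniformly down the tree, at cost $\sum_{i=k}^{K-1}2^{K-i-1}\le2^{K-k}$. Finally, collect it at the distinguished leaf and send it to infinity in $\ZZ^3$, at bounded cost. Thomson's principle gives $g_\infty(x)\le C2^{K-k}$. So $\sum_{x\in\Gamma_K}g_\infty(x)\le CK2^K$, and
\[
\av{g_\infty}\le C+C\sum_{K}K^{-1/4}<\infty,
\]
the sum being over powers of $4$.

Let $t=K2^K/100$. Away from levels $0$ and $K$, the level of a walk increases at rate $2\cdot2^{-K}$ and decreases at rate $2^{-K}$. For the walk on $\ZZ$ with these rates, the displacement at time $t$ has mean $K/100$ and variance $3K/100$.

Follow one particle from each level in $[K/4,K/2]$ that is a multiple of $\sqrt K$. By Kolmogorov's inequality, with probability at least $0.88$ the level of such a particle stays at distance less than $\sqrt K/2$ from its drift line up to time $t$. Particles with this property avoid levels $0$ and $K$, and they end at distinct levels. Hence $\sum_{x\in\Gamma_K}P_t(x)\ge\sqrt K/5$, and
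\[
t\av{P_t}\ge c\,K2^K\cdot2^{-K}K^{-5/4}\cdot\sqrt K=cK^{1/4}\to\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Aldous and M. Brown. Inequalities for rare events in time-reversible Markov chains I. In \emph{Stochastic Inequalities}, IMS Lecture Notes 22 (1992).
\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007).
\bibitem{Arr} R. Arratia. Limiting point processes for rescalings of coalescing and annihilating random walks on $\ZZ^d$. \emph{Ann. Probab.} 9 (1981).
\bibitem{BK1} J. van den Berg and H. Kesten. Asymptotic density in a coalescing random walk model. \emph{Ann. Probab.} 28 (2000).
\bibitem{BK2} J. van den Berg and H. Kesten. Randomly coalescing random walk in dimension $\ge3$. In \emph{In and Out of Equilibrium}, Progr. Probab. 51 (2002).
\bibitem{BR} B. Bollob\'as and O. Riordan. An old approach to the giant component problem. \emph{J. Combin. Theory Ser. B} 113 (2015).
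\bibitem{BG} M. Bramson and D. Griffeath. Asymptotics for interacting particle systems on $\ZZ^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980).
\bibitem{CP} D. Chen and Y. Peres, with an appendix by G. Pete. Anchored expansion, percolation and speed. \emph{Ann. Probab.} 32 (2004).
\bibitem{Chen} Y.-T. Chen. Precise asymptotics of some meeting times arising from the voter model on large random regular graphs. arXiv:1711.00127.
\bibitem{GMT} S. Goel, R. Montenegro and P. Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11 (2006).
\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang. Mean field behavior during the Big Bang regime for coalescing random walks. \emph{Ann. Probab.} 50 (2022). Numbering follows arXiv:2105.11585.
\bibitem{HMT} M. Heydenreich, P. M\"uller and S. Terveer. Return probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics of sparse Erd\H os--R\'enyi random graphs. arXiv:2603.00344.
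\bibitem{Jan} S. Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{KPT} V. Koval, Y. Peres and P. Trapman. Meeting and coalescence times for random walks in the largest component of the Erd\H os--R\'enyi random graph. arXiv:2607.13183.
\bibitem{LP} D. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, 2nd ed. AMS, 2017.
\bibitem{LOG} R. Lyons and S. Oveis Gharan. Sharp bounds on random walk eigenvalues via spectral embedding. \emph{Int. Math. Res. Not.} (2018).
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} 15 (1995).
\bibitem{MS} P. M\"uller and J. Stern. On the return probability of the simple random walk on Galton--Watson trees. arXiv:2402.01600.
\bibitem{Ol1} R. I. Oliveira. On the coalescence time of reversible random walks. \emph{Trans. Amer. Math. Soc.} 364 (2012).
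\bibitem{Ol2} R. I. Oliveira. Mean field conditions for coalescing random walks. \emph{Ann. Probab.} 41 (2013).
\bibitem{Saw} S. Sawyer. A limit theorem for patch sizes in a selectively-neutral migration model. \emph{J. Appl. Probab.} 16 (1979).
\bibitem{TT1} R. Tessera and M. Tointon. A finitary structure theorem for vertex-transitive graphs of polynomial growth. \emph{Combinatorica} 41 (2021).
\bibitem{TT2} R. Tessera and M. Tointon. Balls in groups: volume, structure and growth. arXiv:2403.02485.
\bibitem{Vir} B. Vir\'ag. Anchored expansion and random walk. \emph{Geom. Funct. Anal.} 10 (2000).
\end{thebibliography}

\end{document}
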